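\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{rema}{Remark}
\newcommand{\bb}[1]{\mathbf{#1}}

\begin{document}

\title{MIMO Two-Way Relaying: The High-SNR Gap Can Be Reduced but Not Removed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the sum capacity of multiple-input multiple-output (MIMO) two-way relay channels (TWRCs) at high signal-to-noise ratio (SNR). The space-division scheme of Yuan, Yang and Collings comes within $0.161$ bits per user-antenna of the cut-set bound, and its authors left open whether better network coding can remove this gap. We show that it cannot. Whenever the downlink sum-rate bound does not exceed the uplink one, every code falls short of the uplink bound by at least one fifth of the space-division loss. Among codes that attain the downlink bound, the space-division loss is exactly optimal, provided that no principal angle between the users' signal spaces has its cosine in $(1/2,4/5)$. The endpoint $1/2$ is sharp. We also lower the guaranteed gap for every channel on which it is positive. The worst-case gap lies between $0.066$ and $0.157$ bits per user-antenna.
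\end{abstract}

\section{Introduction}

In a two-way relay channel (TWRC), each user already knows one of the two messages, so the relay need only deliver a function of them. Physical-layer network coding (PNC) with lattice codes exploits this and attains the cut-set bound of the single-antenna Gaussian TWRC at high SNR \cite{Nam}, \cite{Wilson}. The same holds for MIMO TWRCs in which each user has at least as many antennas as the relay \cite{YCP}, \cite{KKE}.

With more antennas at the relay, the signal spaces of the two users generally meet at oblique angles. Yuan, Yang and Collings \cite{YYC} split the uplink into pairs of directions, applying PNC to nearly parallel pairs and complete decoding to the rest. Their space-division (SD) scheme loses an explicit amount $\Delta^{SD}$ at high SNR, at most $\frac12\log_2(5/4)\approx0.161$ bits per user-antenna. They suggested that multi-dimensional PNC might eliminate the loss. To our knowledge, their constant has not been improved, and no stronger high-SNR converse than the cut-set bound has been available for this channel. For the one-way Gaussian relay channel, the cut-set bound has been shown to be loose by geometric arguments \cite{WO}, \cite{WBO}, reverse hypercontractivity \cite{LO}, optimal transport \cite{BWO} and auxiliary variables \cite{EGN}. Those bounds compare two noisy observations of one codeword, whereas the uplink of a TWRC has a single receiver.

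In this paper, we prove two converses for arbitrary codes and antenna configurations. The first concerns codes that use the downlink at its cut-set rate. It shows that $\Delta^{SD}$ is exactly the smallest possible uplink loss when every principal cosine is at most $1/2$ or at least $4/5$. For all other channels, it shows that $\Delta^{SD}$ is optimal in this sense to within $0.063$ bits per user-antenna. The proof rests on the known concavity of mutual information in the matrix SNR \cite{PP}, \cite{RPD}. The second converse allows spare downlink rate. It shows that a single oblique pair makes the uplink bound unattainable with any bounded amount of spare rate. Its proof builds on the monotone transport method of \cite{Tal}, \cite{Rioul}, \cite{BWO}.

We also improve the SD scheme in two ways. First, a two-layer strategy beats complete decoding for every cosine above $1/2$, whereas the SD scheme uses complete decoding up to $3/5$. Second, time-sharing with compress-and-forward \cite{GTN} lowers the constant to $0.157$. These results settle whether the gap can be removed. They do not determine the optimal constant, which we place between $0.066$ and $0.157$.

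\section{Preliminaries}

\subsection{Notation}

We write $|\cdot|$ for the determinant, $(\cdot)^\dagger$ for the conjugate transpose, $\oplus$ for the block-diagonal sum, $\preceq$ for the semidefinite order, and $[x]^+=\max\{x,0\}$. Noise is \emph{standard} if its entries are independent $\mathcal N_c(0,1)$ variables. Rates are in nats per channel use of one time-slot. Division by $2\ln2$ gives the units of \cite{YYC}, so a loss of $L$ nats per pair of user antennas is $L/(4\ln2)$ bits per user-antenna.

\subsection{System Model}

We use the model of \cite{YYC}. Users $A$, $B$ and the relay have $n_A$, $n_B$ and $n_R$ antennas. An uplink slot of length $T$ is followed by a downlink slot of length $T$:
\[
\bb Y_R=\bb H_{AR}\bb X_A+\bb H_{BR}\bb X_B+\bb Z_R,\qquad
\bb Y_m=\bb H_{Rm}\bb X_R+\bb Z_m,\quad m\in\{A,B\}.
\]
The noises are standard and independent. The channel matrices have full rank and are known to all nodes. Each node $m\in\{A,B,R\}$ obeys $E\|\bb X_m\|_F^2\le TP_m$.

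High SNR means that $P_A,P_B\to\infty$ with the uplink matrices fixed. The downlink matrices and $P_R$ may vary arbitrarily, and every $o(1)$ term in this limit is uniform in them.

\subsection{Definition of Achievable Rates}

The messages $W_m$ are independent and uniform on $\lceil e^{TR_m}\rceil$ values, and $W=(W_A,W_B)$. The input $\bb X_m$ is a function of $W_m$, and $\bb X_R$ is a function of $\bb Y_R$. User $m$ estimates the other message from $(W_m,\bb Y_m)$. A rate-pair is achievable if the error probability can be made to vanish as $T\to\infty$. The sum capacity $C$ is the supremum of $R_A+R_B$ over achievable pairs.

\subsection{Capacity Upper Bound}

Let $R_m^{UL}$ be the capacity of the channel $\bb H_{mR}$ with power $P_m$. For $\bb Q\succeq\bb 0$ with $\operatorname{tr}\bb Q\le P_R$, put
\[
R_A^{DL}(\bb Q)=\ln|\bb I+\bb H_{RB}\bb Q\bb H_{RB}^\dagger|,\qquad
R_B^{DL}(\bb Q)=\ln|\bb I+\bb H_{RA}\bb Q\bb H_{RA}^\dagger|.
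\]
The uplink, downlink and overall cut-set bounds are
\[
R^{UL}=\sum_mR_m^{UL},\quad
R^{DL}=\max_{\bb Q}\sum_mR_m^{DL}(\bb Q),\quad
R^{UB}=\max_{\bb Q}\sum_m\min\{R_m^{UL},R_m^{DL}(\bb Q)\}.
\]
They satisfy $C\le R^{UB}\le\min\{R^{UL},R^{DL}\}$.

\subsection{Joint Channel Decomposition}

Let $d_m=\min\{n_m,n_R\}$. By a singular value decomposition, the column spaces of $\bb H_{AR}$ and $\bb H_{BR}$ have orthonormal bases $\bb U_A,\bb U_B$ for which $\bb U_A^\dagger\bb U_B$ is diagonal with entries in $[0,1]$. These entries are the \emph{principal cosines}. Write $\bb H_{mR}=\bb U_m\bb G_m$ and $\bb S_m=\bb G_m\bb X_m\in\mathbb C^{d_m\times T}$.

After a unitary transformation, the relay's output splits into pure noise, private sub-channels $y=s_m+z$, and one \emph{direction pair} for each cosine $\rho>0$:
\begin{equation}\label{pm}
y_\pm=\sqrt{(1\pm\rho)/2}\,(s_A\pm s_B)+z_\pm .
\end{equation}
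A rotation gives the equivalent form
\begin{equation}\label{perp}
y^\parallel=s_A+\rho s_B+z^\parallel,\qquad y^\perp=\sqrt{1-\rho^2}\,s_B+z^\perp .
\end{equation}
There are $k$ \emph{parallel} pairs, for which $\rho=1$ and the second output is absent. There are $l\le\min\{n_A,n_B\}$ \emph{oblique} pairs, with cosines $\rho_1,\dots,\rho_l\in(0,1)$. This is the decomposition of \cite[Theorem 1]{YYC}, whose eigenvalues are $\lambda=1+\rho$. The loss in \cite[Theorem 3]{YYC}, with the best division of the pairs, is
\[
\Delta^{SD}=\sum_{i=1}^lL^{SD}(\rho_i),\qquad
L^{SD}(\rho)=\min\Big\{\ln\frac1{1-\rho^2},\ 2\ln\frac2{1+\rho}\Big\}.
\]
The two terms cross at $\rho=3/5$, where $L^{SD}$ takes its maximum $2\ln(5/4)$.

For fixed $c>0$, uniformly over covariances with $\operatorname{tr}\bb Q_m\le P_m$,
\begin{equation}\label{power}
R_m^{UL}=\ln\Big|\frac{P_m}{d_m}\bb G_m\bb G_m^\dagger\Big|+o(1),\qquad
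\ln|c\bb I+\bb G_m\bb Q_m\bb G_m^\dagger|\le R_m^{UL}+o(1).
\end{equation}
Both relations follow from equal power allocation and the arithmetic--geometric mean inequality, since $c\bb I\preceq c'\bb G_m\bb G_m^\dagger$ for some constant $c'$.

\section{Relaying Strategies for a Direction Pair}

In this section, we describe strategies without a power constraint. Shaping and the downlink are added in Section IV.

\subsection{Uplink Loss and Downlink Overhead}

Consider a group of sub-channels in which user $m$ has $d_m$ inputs. Call $(a_A,a_B,\sigma)$ \emph{attainable} if, for every $\epsilon>0$ and all large $T$, there are
\begin{enumerate}
\item constellations $\mathcal X_m\subset\mathbb C^{d_mT}$, each a finite union of cosets of a lattice, with at least $(\pi e)^{-d_mT}e^{-T(a_m+\epsilon)}$ points per unit volume;
\item a map from the relay's output to a label in a countable set; and
\item for each input pair in $\mathcal X_A\times\mathcal X_B$, a list of at most $e^{T(\sigma+\epsilon)}$ labels,
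\end{enumerate}
such that the following holds for every input pair with probability at least $1-\epsilon$. The label is on the list, and each input is decoded correctly from the label and the other input. The maps and lists may use common randomness.

Thus $a_m$ is the uplink loss of user $m$, and $\sigma$ is the overhead caused by forwarding noise. By taking products, attainable triples add over disjoint groups of sub-channels and form a convex set.

\subsection{Complete Decoding, PNC and Compression}

We use the following consequence of the Minkowski--Hlawka theorem \cite{Loe}. Suppose that additive noise $\bb z\in\mathbb C^T$, independent of the input, satisfies $\|\bb z\|^2/T\to\nu$ in probability. Then there are lattices of density $(\pi e\nu)^{-T}e^{-o(T)}$ whose points can be decoded with vanishing error probability. In particular, $(0,0,0)$ is attainable on a private sub-channel.

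\begin{lemm}\label{basic}
On a pair with cosine $\rho\in(0,1]$, the triple $(\frac12L^{SD}(\rho),\frac12L^{SD}(\rho),0)$ is attainable. For $0<u<1-\rho$, so is $(a_u,a_u,\sigma_u)$, where
\[
a_u=-\ln(1-u),\qquad \sigma_u=\ln\frac{1-\rho^2}{u^2}.
\]
\end{lemm}

\begin{IEEEproof}
For $\rho<1$, decoding $s_B$ and then $s_A$ in \eqref{perp} attains $(0,-\ln(1-\rho^2),0)$. Exchanging the users half of the time equalizes the losses. Decoding the sum of two points of one lattice from $y_+$ attains $a_A=a_B=\ln\frac2{1+\rho}$ and $\sigma=0$. These two strategies, which are those of \cite{YYC}, prove the first claim.

For the second, define $q_\pm$ by $q_\pm/(1+q_\pm)=u/(1\pm\rho)$. Take independent Poisson point processes in $\mathbb C^T$ with intensities $(\pi eq_\pm)^{-T}$. The label consists of the points nearest to $\bb y_+$ and $\bb y_-$. The quantization errors are isotropic and independent of each other and of $\bb y_\pm$. A ball of squared radius $T\nu$ has volume $(\pi e\nu)^Te^{o(T)}$, so their powers tend to $q_\pm$ in probability.

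List the pairs of points within squared distances $T(1+q_\pm+\epsilon)$ of the noiseless outputs. As $\epsilon\to0$, the exponent of the expected list size tends to $\sum_\pm\ln(1+1/q_\pm)=\sigma_u$. By Markov's inequality, lists with a larger exponent may be discarded. After removing its own signal and applying maximum-ratio combining, a user sees the other input in noise whose power has reciprocal
\[
\sum_\pm\frac{1\pm\rho}{2(1+q_\pm)}=1-u .
\]
Lattice decoding therefore incurs the loss $a_u$.
\end{IEEEproof}

\subsection{A Two-Layer Strategy}

The relay can also decode the fractional parts of both inputs and compute only the sum of their integer parts. Combining random and linear codes goes back to \cite{KM}, \cite{AH}, and a different superposition of decoded and computed layers appears in \cite{ZV}. The proof of the following result is given in Appendix A.

\begin{theo}\label{layer}
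For every $\rho\in(1/2,1)$, a triple $(a,a,0)$ with $2a<-\ln(1-\rho^2)$ is attainable. In particular, $2a<L^{SD}(\rho)$ for $1/2<\rho\le3/5$.
\end{theo}

\section{An Achievable Rate-Region of the MIMO TWRC}

\subsection{Achievable Rate-Pairs}

\begin{lemm}\label{region}
If $(a_A,a_B,\sigma)$ is attainable on the whole uplink, then for every admissible $\bb Q$ the rates
\[
R_m=\Big[\min\Big\{\ln\Big|\frac{P_m}{d_m}\bb G_m\bb G_m^\dagger\Big|-a_m,\ R_m^{DL}(\bb Q)-\sigma\Big\}\Big]^+
\]
lie in the closure of the achievable region.
\end{lemm}

\begin{IEEEproof}
The ellipsoid $\{\bb G_m\bb X:\|\bb X\|_F^2\le TP_m\}$ has volume $(\pi e)^{d_mT}|\frac{P_m}{d_m}\bb G_m\bb G_m^\dagger|^Te^{o(T)}$. Averaging over translates of $\mathcal X_m$, we find one whose number of points in the ellipsoid is at least this volume times the density. Choose the codebook among those points, and let the relay subtract the translations. A user of rate zero uses a translate containing the origin.

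Assign independent Gaussian codewords of covariance $(1-\epsilon)\bb Q$ to the labels. The relay sends the codeword of its label, or zero if that codeword violates the power constraint. User $B$ knows $W_B$, and so has at most $\lceil e^{TR_A}\rceil e^{T(\sigma+\epsilon)}$ candidate labels, as in \cite{Tun}. Typicality decoding finds the label when $R_A+\sigma+\epsilon<R_A^{DL}((1-\epsilon)\bb Q)$, and $W_A$ is then recovered. User $A$ does likewise. Finally, fix a good realization of all the common randomness and let $\epsilon\to0$.
\end{IEEEproof}

\subsection{A Smaller Gap}

For $0<\rho<1$, define
\begin{equation}\label{Lplus}
L^+(\rho)=\inf_{0<u<1-\rho}\ \frac{L^{SD}(\rho)\,\sigma_u}{\sigma_u+[\frac12L^{SD}(\rho)-a_u]^+}.
\end{equation}

\begin{theo}\label{ach}
For every antenna configuration and channel realization,
\[
R^{UB}-C\le\sum_{i=1}^lL^+(\rho_i)+o(1).
\]
Moreover, $L^+(\rho)<L^{SD}(\rho)$ and $L^+(\rho)<0.434$ for all $\rho\in(0,1)$. The asymptotic gap is thus below $0.157$ bits per user-antenna.
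\end{theo}

\begin{IEEEproof}
Let $a_0=\frac12L^{SD}(\rho)\le\ln(5/4)$. For small $u$ we have $a_u<a_0$, which gives $L^+<L^{SD}$. Whenever $a_u<a_0$, we have $u<1/5$ and $\sigma_u>\ln(1/u)>a_0$. Use compression for the fraction $a_0/(\sigma_u+a_0-a_u)$ of the time, and the first triple of Lemma~\ref{basic} otherwise. This attains $(a,a,a)$ with
\[
a=\frac{a_0\sigma_u}{\sigma_u+a_0-a_u}.
\]
Adding over the sub-channels and applying Lemma~\ref{region} and \eqref{power} proves the first claim.

For the numerical bound, take $u=1/20$, so that $a_u<0.0513$ and $\sigma_u<6$. If $\rho\ge0.95$ or $a_0\le a_u$, then $L^{SD}(\rho)<0.11$. Otherwise $a$ increases with $a_0$, $a_u$ and $\sigma_u$, whence $a<6(0.22315)/6.17185<0.217$. Finally, $l\le(n_A+n_B)/2$.
\end{IEEEproof}

\section{Asymptotic Sum-Rate Analysis}

We now turn to bounds that hold for every code.

\subsection{Codes That Attain the Downlink Bound}

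Put $r=(1+\rho)/(1-\rho)$, so that $L^{SD}(\rho)=\ln\frac{\min\{r,4\}}{(1+\rho)^2}$. Define
\[
L^-(\rho)=\ln\frac{\phi(r)}{(1+\rho)^2},\qquad
\phi(r)=\begin{cases}
r,&1\le r\le3,\\[1mm]
\dfrac{12r}{r+9}-\dfrac{r-3}{3},&3\le r\le9,\\[2mm]
4,&r\ge9,
\end{cases}
\]
and $\Delta^-=\sum_{i=1}^lL^-(\rho_i)$.

\begin{theo}\label{conv1}
For every antenna configuration and channel realization,
\[
R^{UL}-C\ge\Delta^--4\sqrt{n_R(R^{DL}-C)}-o(1).
\]
If no $\rho_i$ lies in $(1/2,4/5)$, then $\Delta^-=\Delta^{SD}$.
\end{theo}

The proof is given in Appendix B.

\begin{rema}
On $[3,9]$ we have $0\le\phi'\le5/12$, so $\min\{r,4\}/\phi(r)$ is largest at $r=4$. Hence $\Delta^{SD}-\Delta^-\le l\ln(156/131)$ for every channel. This is at most $0.063$ bits per user-antenna.
\end{rema}

\subsection{The Gap Cannot Be Removed}

Theorem~\ref{conv1} weakens as the spare downlink rate $R^{DL}-C$ grows. The next bound, proved in Appendix C, stays positive for any bounded spare rate when $l\ge1$.

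\begin{theo}\label{conv2}
The following statements hold.
\begin{enumerate}
\item For every antenna configuration and channel realization,
\[
R^{UL}-C\ge\tfrac29\,e^{-(R^{DL}-C)/2}\,\Delta^{SD}-o(1).
\]
\item If $R^{DL}\le R^{UL}$, then $R^{UL}-C\ge\frac15\Delta^{SD}-o(1)$.
\item Let $\bb H_{AR}=[1,0]^T$, $\bb H_{BR}=[3/5,4/5]^T$, $\bb H_{RA}=\bb H_{RB}=[1,0]$ and $P_A=P_B=P_R\to\infty$. Then $\liminf(R^{UB}-C)\ge0.184$, which exceeds $0.066$ bits per user-antenna.
\end{enumerate}
\end{theo}

\subsection{When the Cut-Set Bound Is Tight}

Call a high-SNR sequence of channels \emph{balanced with margin $\theta\in\mathbb R$} if there are covariances $\bb Q$ attaining $R^{DL}$ with $R_m^{UL}-R_m^{DL}(\bb Q)\to\theta/2$ for both users. For example, this holds if $R_A^{UL}=R_B^{UL}$, $\bb H_{RA}=\bb H_{RB}$ and $R^{UL}-R^{DL}\to\theta$.

\begin{coro}
Consider a balanced sequence with margin $\theta$ and $l\ge1$. If no $\rho_i$ lies in $(1/2,4/5)$, then
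\[
R^{UB}-C\to0\quad\text{if and only if}\quad\theta\ge\Delta^{SD}.
\]
For arbitrary cosines, $\theta\ge\Delta^{SD}$ is sufficient and $\theta\ge\Delta^-$ is necessary. If some $\rho_i$ lies in $(1/2,3/5]$, a margin strictly below $\Delta^{SD}$ is sufficient.
\end{coro}

\begin{IEEEproof}
Balance gives $R^{UB}-\min\{R^{UL},R^{DL}\}\to0$. The sufficiency statements follow from Lemma~\ref{region} with $\sigma=0$, using Lemma~\ref{basic} and Theorem~\ref{layer}. Conversely, let $R^{UB}-C\to0$. If $\theta<0$, then $R^{UL}-C\to0$ while $R^{DL}-C$ stays bounded, contradicting Theorem~\ref{conv2}. Hence $\theta\ge0$ and $R^{DL}-C\to0$. Theorem~\ref{conv1} now gives $\theta\ge\Delta^-$.
\end{IEEEproof}

\section{Conclusion}

The high-SNR gap to the cut-set bound is a property of the MIMO TWRC itself, and no network-coding strategy removes it in general. Its worst-case value lies between $0.066$ and $0.157$ bits per user-antenna. Among codes that attain the downlink bound, space division is optimal when all principal cosines lie outside $(1/2,4/5)$, and suboptimal when one lies in $(1/2,3/5]$. The exact loss within $(1/2,4/5)$ and the exact value of spare downlink rate remain open. Our converses concern the one-round model of \cite{YYC}; they do not cover users who adapt their inputs over several rounds.

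\appendices

\section{Proof of Theorem \ref{layer}}

Treat the $T$ complex channel uses as $n=2T$ real uses, and write $s_m=\beta x_m$ with $\beta>0$. By inverting \eqref{pm}, the relay obtains $(x_A,x_B)+Z$ in each real use. The density of $Z\in\mathbb R^2$ is proportional to $\exp(-\beta^2\|z\|_\rho^2)$, where
\begin{equation}\label{norm}
\|z\|_\rho^2=\tfrac{1+\rho}{2}(z_1+z_2)^2+\tfrac{1-\rho}{2}(z_1-z_2)^2 .
\end{equation}
Write $Z=N+F$ with $N\in\mathbb Z^2$ and $F\in[0,1)^2$. Put $H_0=H(N|F)$ and $H_1=H(N_1+N_2|F)$.

User $m$ sends $\bb x_m=\bb u_m+\bb v_m$, where $\bb u_m$ belongs to a finite code in $[0,1)^n$ and $\bb v_m$ belongs to a common lattice $\Lambda\subset\mathbb Z^n$. Reduction modulo one removes $\bb v_m$. By the channel coding theorem, the relay can decode $\bb u_A$ at rates approaching $-h(F_1)$. It then knows $F_1^n$, and can decode $\bb u_B$ at rates approaching $-h(F_2|F_1)$. The maximal error probabilities vanish. The relay now knows $F^n$ and $\bb v_A+\bb v_B+(N_1+N_2)^n$.

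Let $\Lambda$ be the kernel of a uniformly random homomorphism $\mathbb Z^n\to\mathbb Z_p$, where $p$ is a prime between $e^{n(H_1+2\epsilon)}$ and twice that number. The relay knows the image of $(N_1+N_2)^n$. Given $F^n$, this sequence lies with high probability in a set of at most $e^{n(H_1+\epsilon)}$ sequences with entries bounded by $n$. For large $n$, two distinct members of that set have the same image with probability $1/p$. Hence, for some homomorphism, the relay recovers $\bb v_A+\bb v_B$ with vanishing error probability.

Use the label $(\bb u_A,\bb u_B,\bb v_A+\bb v_B)$, for which $\sigma=0$. Since $h(Z)=h(F)+H_0$, the product of the two constellation densities has, per real use, the exponent
\[
-h(F)-2H_1-2\ln\beta=-\ln(\pi e)+\tfrac12\ln(1-\rho^2)+H_0-2H_1 .
\]
After symmetrization, $(a,a,0)$ is attainable with
\[
2a=-\ln(1-\rho^2)-2(H_0-2H_1).
\]
It remains to show that $H_0>2H_1$ for large $\beta$.

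Let $M$ be the integer point nearest to $Z$ in the norm \eqref{norm}. Then $M-N$ is almost surely a function of $F$, and $0$ is the most likely value of $M$ given $F$. Therefore
\[
H_0\ge E[-\ln\Pr(M=0|F)]\ge\Pr(M\ne0),\qquad H_1\le H(M_1+M_2).
\]
The probability that $Z$ is closer to $d$ than to $0$ is $Q(\beta\|d\|_\rho/\sqrt2)$, where $Q$ is the Gaussian tail function. Taking $d=(1,-1)$ gives
\[
H_0\ge\exp\big(-(1-\rho)\beta^2/2-o(\beta^2)\big).
\]
If $d\in\mathbb Z^2$ and $d_1+d_2\ne0$, then either $d_1\pm d_2$ are both odd or $|d_1+d_2|\ge2$. In both cases $\|d\|_\rho^2\ge1$. Using $-x\ln x\le x^{1-\epsilon}/\epsilon$ and $-x\ln x\le1-x$, we get for each fixed $\epsilon\in(0,1)$
\[
H_1\le\Big(1+\frac1\epsilon\Big)\sum_{d_1+d_2\ne0}\Pr(M=d)^{1-\epsilon}=O\big(e^{-(1-\epsilon)\beta^2/4}\big).
\]
Since $\rho>1/2$ means $(1-\rho)/2<1/4$, it follows that $H_1/H_0\to0$. This proves the theorem.

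\section{Proof of Theorem \ref{conv1}}

\subsection{Basic Inequalities}

Fix the channel and the powers. Take codes with vanishing error probability whose rates tend to a pair with $R_A+R_B=C$. Along a subsequence, $\frac1TE[\bb X_R\bb X_R^\dagger]$ converges to some $\bb Q$. We write $\epsilon_T$ for terms that vanish as $T\to\infty$. Fano's inequality gives
\begin{equation}\label{fano}
H(W_A|W_B,\bb Y_B)\le T\epsilon_T,\qquad H(W_B|W_A,\bb Y_A)\le T\epsilon_T .
\end{equation}
By data processing and the Gaussian maximum entropy bound,
\begin{align}
I(\bb Y_R;\bb Y_B|W)&=I(W_A,\bb Y_R;\bb Y_B|W_B)-I(W_A;\bb Y_B|W_B)\notag\\
&\le T\big(R_A^{DL}(\bb Q)-R_A+\epsilon_T\big),\label{slack}
\end{align}
and likewise with the users exchanged.

Stack $\bb S_A$ and $\bb S_B$ into $\bb S$. For a real matrix $\bb K\succeq\bb 0$, the \emph{observation of precision $\bb K$} is $\bb Y_{\bb K}=\bb K^{1/2}\bb S+\bb Z$, where $\bb Z$ is standard noise independent of all variables of the code. Any output $\bb B\bb S+\bb Z$ is equivalent to the observation of precision $\bb B^\dagger\bb B$. Precisions of observations with independent noises add, so a smaller precision gives a degraded observation. The precision $\bb J$ of the uplink is block diagonal. Its block is $1$ on a private sub-channel, and $\operatorname{diag}(1+\rho,1-\rho)$ on a pair in the coordinates $(s_A\pm s_B)/\sqrt2$.

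Let $g(\bb K)=\frac1TH(W|\bb Y_{\bb K})$. For $\bb K\succ\bb 0$,
\[
I(W;\bb Y_{\bb K})=h(\bb S+\bb K^{-1/2}\bb Z)-h(\bb Z)+T\ln|\bb K| .
\]
Adding independent noise increases differential entropy, so
\begin{equation}\label{lip}
g(\bb K)\le g(\bb K_1)+\ln|\bb K_1|-\ln|\bb K|\qquad\text{if }\bb 0\prec\bb K\preceq\bb K_1 .
\end{equation}
Subadditivity of entropy over the two users, the maximum entropy bound and \eqref{power} give, for fixed $\bb K\succ\bb 0$,
\begin{equation}\label{mac}
\tfrac1TI(W;\bb Y_{\bb K})\le R^{UL}+\ln|\bb K|+o(1).
\end{equation}

Put $V=(\bb Y_A,\bb Y_B)$ and $g_V(\bb K)=\frac1TH(W|V,\bb Y_{\bb K})$. This function is nonincreasing and \emph{convex} in $\bb K$ \cite{PP}, \cite{RPD}. Indeed, two semidefinite matrices can be diagonalized by one congruence, which reduces the claim to parallel real Gaussian channels. There, the Hessian of mutual information in the SNRs is $-\frac12E[\boldsymbol\Phi\circ\boldsymbol\Phi]\preceq\bb 0$, where $\boldsymbol\Phi$ is the posterior covariance of the input and $\circ$ is the entrywise product \cite{PP}. We apply this conditionally on $V$.

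\subsection{Replacing the Relay's Noise}

The next lemma shows that, when the downlink has little spare rate, $V$ adds little to an independent copy of the relay's output. It is a variant of the square-root bounds in \cite{WO}, \cite{LO}.

\begin{lemm}\label{fresh}
Let $\eta=2\sqrt{n_R(R^{DL}-C)}$. If $\bb K\succeq\bb J$, then $g(\bb K)\le g_V(\bb K)+\eta+\epsilon_T$.
\end{lemm}

\begin{IEEEproof}
The downlink outputs are independent given $\bb Y_R$. Hence \eqref{slack} and its counterpart give
\[
T\sigma\triangleq I(\bb Z_R;W,V)=I(\bb Y_R;V|W)\le T(R^{DL}-C+\epsilon_T).
\]
Talagrand's inequality \cite{Tal} states that any law $\nu$ can be coupled with the standard complex Gaussian law $\nu_0$ at mean squared distance at most $D(\nu\|\nu_0)$. Apply it to the law of $\bb Z_R$ given $(W,V)$. This yields standard noise $\bb Z'$, independent of $(W,V)$, with $E\|\bb Z'-\bb Z_R\|_F^2\le T\sigma$.

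Let $\bb Y'=\bb Y_R-\bb Z_R+\bb Z'$ and $\bb Y''=\bb Y'+\sqrt v\,\bb Z''$, where $v>0$ and $\bb Z''$ is further independent standard noise. Then
\begin{align*}
I(W;\bb Y'|V)&\overset{(a)}\le I(W;\bb Y''|V)+Tn_R\ln(1+v)\\
&\le I(W;\bb Y_R|V)+I(W;\bb Y''-\bb Y_R|V,\bb Y_R)+Tn_Rv\\
&\overset{(b)}\le I(W;\bb Y_R|V)+T\sigma/v+Tn_Rv .
\end{align*}
Step (a) uses $h(\bb Y'|V)\le h(\bb Y''|V)$. Step (b) bounds the middle term by $h(\bb Y''-\bb Y_R)-h(\sqrt v\,\bb Z'')\le Tn_R\ln(1+\frac{\sigma}{n_Rv})$. Since $H(W|\bb Y')=H(W|\bb Y_R)=H(W|V,\bb Y_R)$, optimizing $v$ gives
\[
I(W;V|\bb Y')=I(W;\bb Y'|V)-I(W;\bb Y_R|V)\le2T\sqrt{n_R\sigma}.
\]
This is the claim for $\bb K=\bb J$. It extends to $\bb K\succeq\bb J$ because $I(W;V|\bb Y_{\bb K})=I(W;V)-I(\bb Y_{\bb K};V)$ is nonincreasing in $\bb K$.
\end{IEEEproof}

\subsection{Bounding the Equivocation}

Let $\bb K_{mm}$ be the diagonal block of $\bb K$ belonging to user $m$. Let $g_m(\bb M)$ be $1/T$ times the entropy of $W_m$ given an observation of $\bb S_m$ alone with precision $\bb M$. By \eqref{fano} and the independence of the messages,
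\begin{equation}\label{one}
g_V(\bb K)\le\tfrac1TH(W_A|\bb Y_{\bb K})+\epsilon_T=g(\bb K)-g_B(\bb K_{BB})+\epsilon_T .
\end{equation}
In particular, $g_V(\bb M\oplus\bb 0)\le g_A(\bb M)+\epsilon_T$. Both statements also hold with the users exchanged.

We now apply convexity twice, so that the unknown functions $g_A$ and $g_B$ cancel.

\begin{lemm}\label{cycle}
Let $\bb J_0,\bb J_1\succeq\bb J$ and $\bb K,\bb K'\succ\bb 0$ satisfy
\[
\bb K+\bb K'\preceq2\bb J_0,\qquad \bb K,\bb K'\preceq\bb J_1,\qquad \bb K'_{AA}\oplus\bb K_{BB}\preceq2\bb J_1 .
\]
Then $g(\bb J_0)\le\ln|\bb J_1|-\frac12\ln(|\bb K||\bb K'|)+2\eta+\epsilon_T$.
\end{lemm}

\begin{IEEEproof}
Put $G=\frac12[g_A(\bb K'_{AA})+g_B(\bb K_{BB})]$. Lemma~\ref{fresh} and convexity, followed by \eqref{one} and \eqref{lip}, give
\begin{align*}
g(\bb J_0)&\le\tfrac12[g_V(\bb K)+g_V(\bb K')]+\eta+\epsilon_T\\
&\le\tfrac12[g(\bb K)+g(\bb K')]-G+\eta+\epsilon_T\\
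&\le g(\bb J_1)+\ln|\bb J_1|-\tfrac12\ln(|\bb K||\bb K'|)-G+\eta+\epsilon_T .
\end{align*}
Lemma~\ref{fresh} and convexity also give
\[
g(\bb J_1)\le\tfrac12[g_V(\bb K'_{AA}\oplus\bb 0)+g_V(\bb 0\oplus\bb K_{BB})]+\eta+\epsilon_T\le G+\eta+\epsilon_T .
\]
Substitution proves the lemma.
\end{IEEEproof}

\subsection{Choice of the Matrices}

We take all four matrices block diagonal, with entry $1$ on each private sub-channel. On a pair with $0<\rho\le1$, put
\[
\bar r=\min\Big\{\frac{1+\rho}{1-\rho},9\Big\},\qquad\mu=\frac{1+\rho}{\bar r},\qquad t=\frac{[\bar r-3]^+}{12}\le\frac12 ,
\]
with $\bar r=9$ when $\rho=1$. In the coordinates $(s_A\pm s_B)/\sqrt2$, use the blocks
\[
\bb J_0=\mu\begin{bmatrix}\bar r&0\\0&1\end{bmatrix},\qquad
\bb J_1=\mu\begin{bmatrix}\bar r&0\\0&1+t\end{bmatrix},\qquad
\bb K,\bb K'=\mu\begin{bmatrix}\bar r-4t&\pm2t\\\pm2t&1\end{bmatrix},
\]
where $\bb K$ takes the plus sign. The hypotheses of Lemma~\ref{cycle} hold on each block:
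\begin{itemize}
\item $\bb J_1\succeq\bb J_0\succeq\bb J$, since $\mu\ge1-\rho$. Also $\bb K+\bb K'\preceq2\bb J_0$.
\item $|\bb K|=|\bb K'|=\mu^2(\bar r-4t(1+t))\ge\mu^2(\bar r-6t)>0$.
\item $\bb J_1-\bb K$ and $\bb J_1-\bb K'$ equal $\mu t\left[\begin{smallmatrix}4&\mp2\\\mp2&1\end{smallmatrix}\right]\succeq\bb 0$.
\item $\bb K_{BB}=\bb K'_{AA}=\mu(\bar r+1-8t)/2\le2\mu(1+t)\le2\mu\bar r$, since $1+t\le\bar r\le3+12t$.
\end{itemize}
For the full matrices, \eqref{mac} and Lemma~\ref{cycle} apply to $C=\frac1TI(W;\bb Y_{\bb J_0})+g(\bb J_0)+\epsilon_T$. Letting $T\to\infty$ gives
\[
R^{UL}-C\ge\ln\frac{|\bb K|}{|\bb J_0||\bb J_1|}-2\eta-o(1).
\]
A pair contributes
\[
\ln\frac{\bar r/(1+t)-4t}{(1+\rho)^2}=\ln\frac{\phi(\bar r)}{(1+\rho)^2}
\]
to the first term. This equals $L^-(\rho)$ for an oblique pair and zero for a parallel pair. Finally, $r\le3$ means $\rho\le1/2$, and $r\ge9$ means $\rho\ge4/5$. In both ranges $\phi(r)=\min\{r,4\}$. This proves the theorem.

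\section{Proof of Theorem \ref{conv2}}

We keep the codes, the covariance $\bb Q$ and the inequalities \eqref{fano}--\eqref{mac} of Appendix B. The idea is that a code close to the uplink bound lets the relay estimate part of its own noise, which in turn limits the sum-rate.

\subsection{A General Bound}

For each oblique pair choose $\psi_i\in[0,\pi/2)$ and put
\[
w_i=\cos\psi_i,\qquad w_i'=\rho_i\cos\psi_i-\sqrt{1-\rho_i^2}\sin\psi_i,\qquad
\gamma_i=\frac{\rho_i^2}{w_i^2-2\rho_iw_iw_i'} .
\]
We require the last denominator to be positive.

\begin{lemm}\label{angle}
There are $a_i,\sigma_i\ge0$ with
\begin{equation}\label{budget}
\sum_ia_i\le R_A^{UL}-R_A+o(1),\qquad\sum_i\sigma_i\le R_A^{DL}(\bb Q)-R_A,
\end{equation}
such that
\begin{equation}\label{general}
R^{UL}-C\ge-\sum_{i=1}^l\ln\big[(1-\rho_i^2)(1+\gamma_i\sin^2\Theta_i)\big]-o(1),
\end{equation}
where $\Theta_i=\min\{\frac\pi2,\ \arccos(w_ie^{-\sigma_i/2})+\arccos e^{-a_i/2}\}$. The same holds with the users exchanged.
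\end{lemm}

\begin{IEEEproof}
\emph{1) Two information bounds.} Fix $\delta>0$. For each parallel pair, add an auxiliary output $y^\perp=\sqrt\delta\,s_B+z^\perp$ with independent noise. The code does not use these outputs. Let $\bb Y$ consist of them and $\bb Y_R$. Split $\bb Y$, as in \eqref{perp}, into the $d_A$ rows $\bb Y^\parallel$ that contain $\bb S_A$ and the remaining rows $\bb Y^\perp$.

Subtracting a linear function of $\bb Y^\perp$ from $\bb Y^\parallel$ leaves $\bb S_A$ plus independent noise of bounded variance. Hence \eqref{power} gives $I(W;\bb Y^\parallel|\bb Y^\perp)\le T(R_A^{UL}+o(1))$. Since $W_A$ is independent of $(W_B,\bb Y^\perp)$, \eqref{fano} gives $I(W;\bb Y_B|\bb Y^\perp)\ge T(R_A-\epsilon_T)$. Subtracting these bounds and using the Markov chain $W-\bb Y-\bb Y_B$, we obtain
\begin{equation}\label{b1}
I(W;\bb Y^\parallel|\bb Y_B,\bb Y^\perp)\le T(R_A^{UL}-R_A+o(1)+\epsilon_T).
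\end{equation}
Also, $I(\bb Y;\bb Y_B|W)=I(\bb Y_R;\bb Y_B|W)$, so \eqref{slack} gives
\begin{equation}\label{b2}
I(\bb Y^\parallel;\bb Y_B|W,\bb Y^\perp)\le T(R_A^{DL}(\bb Q)-R_A+\epsilon_T).
\end{equation}

\emph{2) Estimating the noise.} List the real coordinates of $\bb Y^\parallel$ as $y_1,y_2,\dots$, scaled so that their noises $z_j$ are $\mathcal N(0,1)$. Put
\[
\mathcal F_j=(\bb Y_B,\bb Y^\perp,y_1,\dots,y_{j-1}),\qquad\mathcal G_j=(\mathcal F_j,W),
\]
\[
\alpha_j=I(W;y_j|\mathcal F_j),\qquad\kappa_j=h(z_j)-h(z_j|\mathcal G_j).
\]
These numbers are nonnegative, and by the chain rule they sum to the left sides of \eqref{b1} and \eqref{b2}. Let $Ta_i$ and $T\sigma_i$ be their respective sums over the $2T$ coordinates of oblique pair $i$.

The conditional densities of $y_j$ given $\mathcal G_j$ and given $\mathcal F_j$ are positive, because the downlink noise is Gaussian. Let $\xi_j$ and $\xi_j'$ be the increasing transforms of $y_j$ that are $\mathcal N(0,1)$ given $\mathcal G_j$ and given $\mathcal F_j$, respectively. Then $\xi_j$ is independent of $\mathcal G_j$, and $\xi_j'$ is a function of $(\bb Y,\bb Y_B)$. Given $\mathcal G_j$, both $z_j$ and $\xi_j'$ are increasing functions of $\xi_j$.

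Let $\xi\sim\mathcal N(0,1)$, and let $f$ be increasing, with $f(\xi)$ having a density and finite variance. Then
\[
E[\xi f(\xi)]\ge Ef'(\xi)\ge e^{E\ln f'(\xi)}=e^{h(f(\xi))-h(\xi)},
\]
by integration by parts and Jensen's inequality \cite{Tal}, \cite{BWO}. Apply this conditionally on $\mathcal G_j$ and use Jensen's inequality again. Since $h(\xi_j'|\mathcal G_j)=h(\xi)-\alpha_j$, we obtain
\[
E[\xi_jz_j]\ge e^{-\kappa_j},\qquad E[\xi_j\xi_j']\ge e^{-\alpha_j}.
\]

On pair $i$, let $\zeta_j=z_j\cos\psi_i-z_j^\perp\sin\psi_i$, where $z_j^\perp$ is the matching scaled noise coordinate of $\bb Y^\perp$. Since $z_j^\perp$ is a function of $\mathcal G_j$, it is independent of $\xi_j$. The sequences $\xi,\xi',\zeta$ on this pair are unit vectors for the inner product $\langle x,x'\rangle=\frac1{2T}\sum_jE[x_jx_j']$. Convexity of the exponential gives
\[
\langle\xi,\zeta\rangle\ge w_ie^{-\sigma_i/2},\qquad\langle\xi,\xi'\rangle\ge e^{-a_i/2}.
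\]
By the triangle inequality for angles, a multiple of $\xi'$ estimates $\zeta$ with normalized mean squared error at most $\sin^2\Theta_i$.

By \eqref{perp}, $y^\parallel\cos\psi_i-y^\perp\sin\psi_i$ is the signal $w_is_A+w_i's_B$ plus the noise whose scaled coordinates are the $\zeta_j$. This signal can therefore be estimated from $(\bb Y,\bb Y_B)$ with error at most $\sin^2\Theta_i$ per channel use. By the Markov chain $W-\bb Y-\bb Y_B$, the same error is attainable from $\bb Y$ alone.

\emph{3) Bounding the sum-rate.} Let $\tilde{\bb Y}$ consist of observations, in independent standard noise, of $\sqrt{\gamma_i}(w_is_A+w_i's_B)$ on each oblique pair and of $s_A/\sqrt{1+\delta}$ on each parallel pair. In the coordinates $(s_A,s_B)$, the precision of $(\bb Y,\tilde{\bb Y})$ minus $\bb I\oplus\bb 0$ has, on the two kinds of pairs, the blocks
\[
\begin{bmatrix}\gamma_iw_i^2&\rho_i+\gamma_iw_iw_i'\\\rho_i+\gamma_iw_iw_i'&1+\gamma_iw_i'^2\end{bmatrix},\qquad
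\begin{bmatrix}(1+\delta)^{-1}&1\\1&1+\delta\end{bmatrix}.
\]
Both have positive diagonal and zero determinant. The precision is thus at least $\bb I\oplus\bb 0$, and so $H(W_A|\bb Y,\tilde{\bb Y})\le H(W_A|W_B,\bb Y_R)$. By \eqref{fano} and data processing, $H(W|\bb Y,\tilde{\bb Y})\le T\epsilon_T$.

On a parallel pair, $y^\parallel-y^\perp/\sqrt\delta$ estimates $s_A$ with error $1+1/\delta$. Using \eqref{mac} for $\bb Y$, and the maximum entropy bound for each row of $\tilde{\bb Y}$ given $\bb Y$, we get
\begin{align*}
\tfrac1TI(W;\bb Y)&\le R^{UL}+\sum_i\ln(1-\rho_i^2)+k\ln\delta+o(1),\\
\tfrac1TI(W;\tilde{\bb Y}|\bb Y)&\le\sum_i\ln(1+\gamma_i\sin^2\Theta_i)+k\ln(1+1/\delta).
\end{align*}
The left sides sum to at least $C-\epsilon_T$. Let $T\to\infty$ along a subsequence on which the bounded numbers $a_i,\sigma_i$ converge. This gives \eqref{budget} and \eqref{general}, with an extra term $k\ln(1+\delta)$. Letting $\delta\to0$ sufficiently slowly as the powers grow absorbs that term into $o(1)$.
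\end{IEEEproof}

\subsection{Statements 1) and 2)}

Choose $\sin\psi_i=\rho_i$. Then $w_i'=0$ and $\gamma_i=\rho_i^2/(1-\rho_i^2)$, so \eqref{general} gives
\[
R^{UL}-C\ge-\sum_i\ln(1-\rho_i^2\cos^2\Theta_i)-o(1)\ge\sum_i\rho_i^2\cos^2\Theta_i-o(1).
\]
For $x,y\in[0,\pi/2]$, expanding $\cos((x+y)-y)$ shows that $\cos x\le[\cos(x+y)]^++\sin y$. Hence
\[
\sqrt{1-\rho_i^2}\,e^{-\sigma_i/2}\le\cos\Theta_i+\sqrt{1-e^{-a_i}}\le\cos\Theta_i+\sqrt{a_i}.
\]
By the Cauchy--Schwarz inequality,
\[
c_ie^{-\sigma_i}\le\rho_i^2\cos^2\Theta_i+a_i,\qquad c_i\triangleq\frac{\rho_i^2(1-\rho_i^2)}{1+\rho_i^2}\le\frac14 .
\]
Sum over $i$ and add the corresponding inequality for user $B$, whose overheads we call $\sigma_i'$. By \eqref{budget},
\begin{equation}\label{three}
3(R^{UL}-C)\ge\sum_ic_i(e^{-\sigma_i}+e^{-\sigma_i'})-o(1),\qquad\sum_i(\sigma_i+\sigma_i')\le R^{DL}-C .
\end{equation}

We claim that $c_i\ge L^{SD}(\rho_i)/3$. For $\rho_i\le3/5$, convexity in $\rho_i^2$ gives $-\ln(1-\rho_i^2)\le\frac54\rho_i^2$, while $c_i\ge\frac8{17}\rho_i^2$. For $\rho_i\ge3/5$, we have $L^{SD}(\rho_i)\le2\frac{1-\rho_i}{1+\rho_i}$, and so
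\[
\frac{c_i}{L^{SD}(\rho_i)}\ge\frac{\rho_i^2(1+\rho_i)^2}{2(1+\rho_i^2)}\ge\frac{0.9216}{2.72}>\frac13 .
\]
Statement 1) follows from \eqref{three} and $e^{-\sigma_i}+e^{-\sigma_i'}\ge2e^{-(R^{DL}-C)/2}$. For statement 2), use $e^{-x}\ge1-x$ and $R^{DL}\le R^{UL}$ in \eqref{three}. This gives $\frac{13}4(R^{UL}-C)\ge\frac23\Delta^{SD}-o(1)$, and $8/39>1/5$.

\subsection{Statement 3)}

Here $l=1$, $\rho_1=3/5$ and $R^{UB}=R^{UL}=2\ln(1+P_R)$. Also $R_m^{DL}(\bb Q)\le\ln(1+P_R)$. Apply Lemma~\ref{angle} to the user with the larger rate, so that $a_1,\sigma_1\le\frac12(R^{UB}-C)+o(1)$. Choose $\cos\psi_1=0.96$ and $\sin\psi_1=0.28$. Then $w_1'=0.352$ and $\gamma_1=0.36/0.516096<0.698$.

Let $\tau=0.912$, and suppose that $R^{UB}-C\le-2\ln\tau$ along some sequence of powers tending to infinity. Since $\Theta_1$ is nondecreasing in $a_1$ and $\sigma_1$,
\[
\sin^2\Theta_1\le\tau\big(\sqrt{1-0.9216\,\tau}+0.96\sqrt{1-\tau}\big)^2+o(1)<0.427+o(1).
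\]
Then \eqref{general} gives
\[
0.8317<\tau^2\le0.64\,(1+0.698\cdot0.427)+o(1)<0.8308+o(1),
\]
a contradiction. Hence $\liminf(R^{UB}-C)\ge-2\ln\tau>0.184$, which completes the proof.

\end{document}
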